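\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Switching Hadamard matrices without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Orrick's theorem that closed quadruples and Hall
sets of a Hadamard matrix can be switched, together with the invariants of
the two operations. Everything follows from a pair of vector identities.
We do not recover the bounds of 3,578,006 and 18,292,717 equivalence classes
in orders 32 and 36 that Orrick found by running the operations on a
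computer. In that direction we prove by hand that order 32 has more than
1,200,000 classes.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Hadamard matrix} of order $n$ is an $n\times n$ matrix $H$ of signs
with $HH\T=nI$. It is {\em equivalent} to every matrix $PHP'$ in which $P$
and $P'$ are signed permutation matrices. If $P$ and $P'$ may be any integer
matrices of determinant $\pm1$, one speaks of {\em integer equivalence.}

Orrick~\cite{Orr08} studied two ways of changing a few entries of $H$, called
switching a closed quadruple and switching a Hall set. He proved that both
give Hadamard matrices, and he found invariants of each. These results are
collected in Theorem~\ref{theo:main}, which we prove in full.

For closed quadruples, the preservation of orthogonality already has a very
short proof, credited in~\cite{Orr08} to Chapman. The work lies in the Hall
sets and in the invariants. For a Hall set, one shows first, following Kimura
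and Ohmori~\cite{KimOhm86}, that its four rows are accompanied by a Hall set
of columns. One then brings $H$ to a normal form with 25 blocks, finds the
row and column sums of 16 of them, and checks inner products block by block.
The later accounts of real Hall sets by Abiad and Peters~\cite{AbiPet24}, by
Crnkovi\'c, Egan, and \v{S}vob~\cite{CrnEgaSvo25}, and by Abiad, Egan, and
Mohnen~\cite{AbiEgaMoh26} also start from this normal form and its block sums.

Here those steps are replaced by applying $HH\T=nI$ to a single vector with
four nonzero entries. The same equation replaces the two tools used
in~\cite{Orr08} for the invariants in orders $8$ modulo $16$, namely an
analysis of overlapping quadruples and the self-duality theorem for Hadamard
codes. The reflections that appear in the proof are not new. Up to signs
they are the matrices of Godsil and McKay~\cite{GodMcK82}, whose graph
switching was linked to Orrick's operations in~\cite{AbiPet24}. They are
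applied directly to Butson Hadamard matrices in~\cite{AbiEgaMoh26}.

By iterating the operations and rejecting equivalent matrices by computer,
Orrick listed 3,578,006 classes in order 32 and 18,292,717 in order 36.
Kharaghani and Tayfeh-Rezaie~\cite{KhaTay13} later showed, again by computer,
that the exact number in order 32 is 13,710,027. On this numerical side our
results fall short of~\cite{Orr08}. We prove no bound in order 36, and in
order 32 we reach only 1,200,000. That bound does, however, need no machine
computation, and it is eighteen times the figure of 66,099, due to Lin,
Wallis, and Lie, which~\cite{Orr08} improved.

\section{Overview of switching}

Let $Q$ be a set of four rows of a Hadamard matrix $H$ of order $n$, and
suppose that their entrywise product has one sign on a set $K$ of columns
and the opposite sign elsewhere. If $K$ is empty, $Q$ is a {\em closed
quadruple.} If $|K|=4<n$, it is a {\em Hall set.} As in~\cite{Orr08}, Hall
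sets are switched only when $n\equiv4\pmod8$, and we assume this congruence
whenever we mention one.

Restrictions of rows and columns will be padded with zeros and regarded as
column vectors of length $n$. Choose a column outside $K$ and define four
vectors:
\begin{itemize}
\item $u$ is the restriction of the chosen column to $Q$;
\item $y_j=\pm1$ if column $j$ restricts to $\pm u$ on $Q$, and $y_j=0$
otherwise;
\item $v$ is the restriction of $\frac12H\T u$ to $K$;
\item $x_i=\pm1$ if $i\notin Q$ and row $i$ restricts to $\pm v$ on $K$, and
$x_i=0$ otherwise.
\end{itemize}
For a closed quadruple we take $v=x=0$. The support of $y$ is called a
{\em field.}

\begin{defin}
To {\em switch} $Q$ is to negate the entries in which the rows of $Q$ meet
the field, and those in which the columns of $K$ meet the support of $x$.
The result is
\begin{equation}\label{switch}
H'=H-2uy\T-2xv\T.
\end{equation}
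\end{defin}

This is the operation of~\cite{Orr08}. For closed quadruples that is
immediate. In the normal form used there for a Hall set, $Q$ and $K$ meet in
$2I-J$, with $J$ the all-one matrix, and one negates a border block $F_i$
together with the block $G_i=\pm F_i\T$. The columns of $F_i$ all equal one
eigenvector of $2I-J$, with eigenvalue $\pm2$. Taking it as $u$ gives
$v=\pm u$, so~\eqref{switch} negates the same two blocks.

Let $c_j$ be the $0/1$ vector marking the negative entries of column $j$, and
let $\one$ be the all-one vector. The {\em column code} of $H$ is the binary
code spanned by $\one$ and all sums $c_j+c_k$. Equivalently, one negates rows
to make some column positive, replaces $-1$ by $0$, and takes the span of the
columns.

\begin{theo}[Orrick]\label{theo:main}
Let $H'$ be obtained from $H$ by switching a closed quadruple or a Hall
set $Q$.
\begin{enumerate}
\item $H'$ is a Hadamard matrix.
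\item The equivalence class of $H'$ does not depend on the field chosen.
\item If $Q$ is closed and $n\equiv8\pmod{16}$, then $H$ and $H'$ have the
same closed quadruples of rows and the same column code.
\item If $Q$ is a Hall set, then $H$ and $H'$ are integer equivalent.
\end{enumerate}
\end{theo}

\section{Closed quadruples and Hall sets}

\subsection{Two identities}

\begin{propo}\label{propo:two}
The entries of $v$ on $K$ are $\pm1$. The field is disjoint from $K$ and has
$m=(n-|K|)/4$ columns, and
\begin{equation}\label{first}
H\T u=4y+2v.
\end{equation}
For a Hall set, moreover,
\begin{equation}\label{second}
Hv=4x+2u.
\end{equation}
\end{propo}

\begin{proof}
Two vectors of four signs have inner product $\pm2$ if the products of their
entries differ. If the products agree, the vectors are orthogonal or equal
up to sign. This gives~\eqref{first} and the assertions about $K$. Taking
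squared lengths gives $4n=16m+4|K|$.

For a Hall set, multiply~\eqref{first} by $H$ to get
\begin{equation*}
2Hv=nu-4Hy.
\end{equation*}
On $Q$ we have $Hy=mu$, so $Hv=2u$ there. Off $Q$ we have $Hv=-2Hy$. Each
entry of $Hy$ is a sum of $m$ signs, and $m$ is even. Hence the entries of
$Hv$ off $Q$, which are sums of four signs, are $0$ or $\pm4$. They are
therefore the entries of $4x$.
\end{proof}

\subsection{Switching by reflections}

Put $R_w=I-\frac12ww\T$. This is a reflection when $w\T w=4$ and the identity
when $w=0$, so $R_u$ and $R_v$ are orthogonal and are their own inverses.

\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
For a Hall set, \eqref{switch} and~\eqref{second} give
\begin{equation}\label{third}
H'v=2u-4x.
\end{equation}
From~\eqref{first} and~\eqref{third}, or from~\eqref{first} alone when $v=0$,
\begin{equation*}
R_uH=H-2uy\T-uv\T=H'R_v.
\end{equation*}
Thus the matrix of signs $H'=R_uHR_v$ satisfies $H'(H')\T=nI$.
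\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(2)]
Let $\tilde u$, $\tilde y$, $\tilde v$ belong to another field. Then
$u\T\tilde u=y\T\tilde y=0$, so~\eqref{first} gives $v\T\tilde v=0$. The
orthogonal matrix
\begin{equation*}
R_{\tilde u}R_u=I-\tfrac12(uu\T+\tilde u\tilde u\T)
\end{equation*}
has integer entries, and is therefore a signed permutation matrix. So is
$R_vR_{\tilde v}$. The second switch produces
$R_{\tilde u}HR_{\tilde v}=(R_{\tilde u}R_u)H'(R_vR_{\tilde v})$.
\end{proof}

\begin{rema}
By~\eqref{second}, the rows having inner product $\pm2$ with $v$ are exactly
those of $Q$. So the columns of $K$ form a Hall set, which is the result of
Kimura and Ohmori.
\end{rema}

\section{Invariants}

\subsection{Closed quadruples and codes}

\begin{proof}[Proof of Theorem~\ref{theo:main}(3)]
The quadruple $Q$ is closed in $H'$, and switching it on the same field
restores $H$. It is thus enough to prove one inclusion for each invariant.

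Let $\tilde Q$ be any closed quadruple of $H$, with vectors $\tilde u$ and
$\tilde y$. By~\eqref{first}, $n\,u\T\tilde u=16\,y\T\tilde y$. Hence
$u\T\tilde u$ is even, and so is $|Q\cap\tilde Q|$. In each column the switch
negates an even number of entries of $\tilde Q$, which therefore stays closed.

Next, \eqref{first} gives $Hy=\frac n4u$. Column $j$ of $H$ is $\one-2c_j$, so
\begin{equation*}
\frac n8\,u=\frac12\Bigl(\sum_jy_j\Bigr)\one-\sum_jy_jc_j.
\end{equation*}
Here $n/8$ is odd and $y$ has an even number of nonzero entries. Reducing
modulo 2 shows that the indicator vector $e_Q$ of $Q$ lies in the column code
of $H$. The switch adds $e_Q$ to some of the $c_j$, so the code of $H'$ is
contained in that of $H$.
\end{proof}

\begin{rema}
In every order, a closed quadruple $Q$ has $e_Q$ orthogonal to both codes,
and the codes become equal when $e_Q$ is adjoined. So if the code of $H$ is
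self-dual, it is spanned by $e_Q$ and the code of $H'$. This is the more
general statement about codes in~\cite{Orr08}.
\end{rema}

\subsection{Integer equivalence}

The following identity is a matrix form of Orrick's row and column operations.

\begin{proof}[Proof of Theorem~\ref{theo:main}(4)]
By~\eqref{first} and~\eqref{third},
\begin{equation*}
(I-xu\T)H=H-4xy\T-2xv\T=H'(I+vy\T).
\end{equation*}
The two integer matrices in parentheses have determinant 1, since
$u\T x=y\T v=0$.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\section{Application to the enumeration in order 32}

Counting the matrices
$\left[\begin{smallmatrix}A&A\\B&-B\end{smallmatrix}\right]$ is a known
source of lower bounds; see Lam, Lam, and Tonchev~\cite{LamLamTon00}. We
switch up to three closed quadruples in such a matrix. The results retain an
involution, which lets us count classes without testing any two matrices for
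equivalence.

The one outside input is the list of Hadamard matrices of order 16, due to
Hall~\cite{Hal61}. There are five classes. The order of the group
$\Aut H=\{(P,P'):PH=HP'\}$ of pairs of signed permutation matrices, and the
number of closed quadruples of rows (see also~\cite[Section~4.1]{Orr08}), are
as follows.
\begin{center}
\begin{tabular}{l|rrrrr}
$|\Aut H|$ & 10321920 & 294912 & 49152 & 86016 & 86016\\
\hline
closed quadruples & 140 & 76 & 44 & 28 & 28
\end{tabular}
\end{center}

A {\em frame} is the set of rows of a Hadamard matrix, each taken up to sign.
Equivalence classes correspond to orbits of frames under the $2^nn!$ signed
permutations of the coordinates, and the stabilizer of the frame of $H$ is
isomorphic to $\Aut H$. In order 16 the orbit sizes are in the ratio
$1:35:210:120:120$. The number $f$ of frames and their mean number $\kappa$
of closed quadruples are therefore
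\begin{equation}\label{data}
f=2^{16}\,16!\cdot\frac{486}{10321920},\qquad
\kappa=\frac{18760}{486}=38.6008\ldots.
\end{equation}

\subsection{Frames with an involution}

Let $t$ be the map $(a,b)\mapsto(b,a)$ of
$\mathbb{R}^{16}\oplus\mathbb{R}^{16}$. Let $X$ be the number of
$t$-invariant frames of order 32 in which $t$ fixes some row up to sign, and
let $N$ be the number of equivalence classes in order 32.

\begin{propo}\label{propo:orbit}
$N\ge 2X/(2^{32}\,16!)$.
\end{propo}

\begin{proof}
Let $\alpha(H)$ count the automorphisms of $H$ that act on the columns as a
conjugate of $t$ and fix some row up to sign. The centralizer of $t$ among
signed permutations has order $4^{16}\,16!$. Counting pairs of a frame and
such a conjugate gives
\begin{equation*}
\sum_H\frac{\alpha(H)}{|\Aut H|}=\frac{X}{2^{32}\,16!},
\end{equation*}
where $H$ runs over representatives of the classes. Transposition permutes
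the classes, so the same holds with $\alpha(H\T)$ in the numerator. The
automorphisms counted by $\alpha(H\T)$ fix no row of $H$ up to sign. Hence
$\alpha(H)+\alpha(H\T)\le|\Aut H|$, and we add the two sums.
\end{proof}

A {\em split} is an unordered partition of the 16 coordinates into two sets
of eight; there are 6435 splits. Two rows of a frame of order 16 define a
split, according to where they agree and disagree. A {\em matching} is a set
of disjoint pairs of rows, and its {\em pattern} is the multiset of their
splits. Let $\nu(S)$ be the number of ways to choose a frame of order 16 and
a matching in it with pattern $S$.

\begin{propo}\label{propo:squares}
$X\ge\sum_{|S|\le3}\nu(S)^2$.
\end{propo}

\begin{proof}
Choose frames $A$ and $B$, each with a matching of pattern $S$, and a
bijection between the matchings that preserves splits. There are $d\,\nu(S)^2$
choices, where $d$ is the product of the factorials of the multiplicities
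in $S$. Form the frame with rows $(a,a)$ and $(b,-b)$, for $a\in A$ and
$b\in B$.

Write corresponding pairs as $p\pm q$ in $A$ and $r\pm s$ in $B$, where $p$
and $r$ are supported on the half of the split containing the first
coordinate, and $q$ and $s$ on the other half. They give a closed quadruple,
which we switch. Explicitly, we replace its rows by
\begin{equation*}
(p,p)\pm(s,-s),\qquad (q,q)\pm(r,-r).
\end{equation*}
These are four orthogonal vectors of signs with the same span as before.
They form two orbits of size two under $t$, and the unswitched rows are fixed
up to sign. So the new frame is counted by $X$.

The new frame determines the unmatched rows of $A$ and $B$. Each orbit of
size two determines its pair $(p,s)$ or $(q,r)$ up to signs, by projection
onto the eigenspaces of $t$, and the first coordinate tells which kind it is.
In particular $S$ is determined. To recover all the choices it remains to
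pair the orbits of the first kind with those of the second kind having the
same split. This can be done in $d$ ways, so each frame arises at most $d$
times.
\end{proof}

\subsection{The lower bound}

\begin{propo}
There are more than $1{,}200{,}000$ equivalence classes of Hadamard matrices
of order $32$.
\end{propo}

\begin{proof}
We first limit the patterns that can occur. Given two disjoint pairs of rows,
negate columns to make the first row positive, and let $Y_2,Y_3,Y_4$ be the
negative sets of the other three. Since $|Y_2\cap Y_3|=|Y_2\cap Y_4|=4$, the
halves $Y_2$ and $Y_3\mathbin{\triangle}Y_4$ of the two splits meet in an
even number of points. Call such splits {\em compatible.}

Let $k_w$ be the coefficient of $z^8$ in $(1-z)^w(1+z)^{16-w}$. It is the sum
of $(-1)^{|Y\cap Z|}$ over all 8-sets $Z$, for a fixed $w$-set $Y$. We have
$k_0=12870$, $k_8=70$, and $k_4=k_{12}=198$. So a split is compatible with
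$(k_0+k_8)/4-1=3234$ others. Halves of two distinct compatible splits have
symmetric difference of size 4, 8, or 12, so at most
$(k_0+2k_8+198)/8-2=1649$ other splits are compatible with both.

A frame has 120, 5460, and 120120 matchings of sizes one, two, and three. Two
disjoint pairs have the same split exactly when their union is closed. On
average, then, $3\kappa$ matchings of size two repeat a split, and each
extends in $\binom{12}{2}=66$ ways to a matching of size three.

Give a pattern $S$ weight $\omega(S)=3$ if it consists of one split taken
three times, and weight 1 otherwise. In each line of the following table,
the patterns that occur satisfy $\sum\omega(S)\nu(S)\ge Ef$ and
$\sum\omega(S)^2\le D$. Different letters denote different splits.
\begin{center}
\begin{tabular}{l|l|l|c}
patterns & $E$ & $D$ & $E^2/D\ge$\\
\hline
empty & $1$ & $1$ & $1.00$\\
$\rho$ & $120$ & $6435$ & $2.23$\\
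$\rho\rho$ & $3\kappa$ & $6435$ & $2.08$\\
$\rho\sigma$ & $5460-3\kappa$ & $6435\cdot3234/2$ & $2.74$\\
$\rho\rho\sigma$, $\rho\rho\rho$ & $198\kappa$ & $6435\,(3234+9)$ & $2.79$\\
$\rho\sigma\tau$ & $120120-198\kappa$ & $6435\cdot3234\cdot1649/6$ & $2.21$
\end{tabular}
\end{center}
By the Cauchy--Schwarz inequality, each line contributes at least $f^2E^2/D$
to $\sum\nu(S)^2$. The last column adds up to more than 13.
Propositions~\ref{propo:orbit} and~\ref{propo:squares}, with~\eqref{data},
now give
\begin{equation*}
N>\frac{26f^2}{2^{32}\,16!}
=26\cdot\frac{3^{12}\cdot715}{2^{13}}
>26\cdot46384=1{,}205{,}984.\qedhere
\end{equation*}
\end{proof}

\end{document}
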